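\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\Rpp}{\mathbb{R}_{>0}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HK}{\mathsf{H}_K}
\newcommand{\FN}{\overline{F}_N}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\step}[1]{\smallskip\noindent\underline{\textit{Step #1}}\par\noindent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
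\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Hamilton-Jacobi bound\\ for the sparse stochastic block model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dominguez and Mourrat showed that the free energy of the sparse stochastic block model with two communities is asymptotically at most the solution to a Hamilton-Jacobi equation on a space of measures. This yields a lower bound on the mutual information between the network and the communities. We give a short proof of their theorem, for all values of the parameters. It consists in showing that the free energy is an approximate subsolution, at every point, of a forward-difference version of the equation. The probabilistic tools are Jensen's inequality, the pinning lemma and the Efron-Stein inequality. The concentration of multi-overlaps is not needed.
\end{abstract}

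\section{Introduction and main results}

The stochastic block model \cite{HLL} is a random graph in which the chance that two nodes are linked depends on their hidden labels. It is the standard setting in which to ask how much a network reveals about its communities. We study the case of two communities and bounded average degree.

Fix $p\in(0,1)$, $c>0$ and $\Delta\in(-c,c)$, and let $N\geq 4c$ be an integer. Write $[N]=\{1,\ldots,N\}$ and $\Sigma_N=\{-1,+1\}^N$. Let $P^*$ be the law on $\{-1,+1\}$ that gives mass $p$ to $+1$, and draw the labels $\sigma^*\in\Sigma_N$ from $P_N^*=(P^*)^{\otimes N}$. Given $\sigma^*$, the graph $\mathbf G_N$ contains each edge $\{i,j\}$ independently with probability $(c+\Delta\sigma_i^*\sigma_j^*)/N$.

For $p=1/2$, the threshold above which the labels can be partially recovered was predicted in \cite{DKMZ} and proved in \cite{Massoulie,MNS1,MNS2}. A finer question is to find the limit of $N^{-1}I(\mathbf G_N;\sigma^*)$, where $I$ is the mutual information. The answer is known when the degrees diverge \cite{DAM,LM}, when $\Delta\leq0$ \cite{AM,CKPZ,DM}, and when $\Delta>0$ and $p=1/2$ \cite{YP}. Dominguez and Mourrat \cite{DM} conjectured a description of the limit for all parameters, and proved one of the two inequalities. Our purpose is to simplify the proof of that inequality.

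Their result concerns an enriched inference problem, which we describe in terms of queries. A \emph{query} is a function $a:\Sigma_N\to[-1,1]$ of the form $a(\sigma)=\sigma_i\sigma_j$, or of the form $a(\sigma)=y\sigma_i$ with $y\in[-1,1]$. The indices are recorded as part of the query. Its \emph{answer} is a random variable $Y\in\{0,1\}$ with
\begin{equation}\label{e.answer}
\P\{Y=1\mid\sigma^*,a\}=\frac{c+\Delta a(\sigma^*)}{N}.
\end{equation}
Queries are always chosen independently of $\sigma^*$, and the answers are independent given $\sigma^*$ and the queries. The likelihood of an answer is proportional to the weight $w_{a,Y}$, where
\begin{equation}
w_{a,1}(\sigma)=c+\Delta a(\sigma)\quad\text{and}\quad w_{a,0}(\sigma)=1-\frac{c+\Delta a(\sigma)}{N}.
\end{equation}

Let $\M_+$ be the set of finite non-negative measures on $[-1,1]$, and write $\abs\mu$ for the total mass of $\mu\in\M_+$. For $t\geq0$ and $\mu\in\M_+$, the data $\D_N^{t,\mu}$ consists of two independent families of i.i.d.\ queries, together with their answers:
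\begin{itemize}
\item a $\Poi\big(t\binom N2\big)$ number of queries $\sigma_i\sigma_j$, with $(i,j)$ uniform in $[N]^2$;
\item a $\Poi(N^2\abs\mu)$ number of queries $y\sigma_i$, with $i$ uniform in $[N]$ and $y$ drawn independently from $\mu/\abs\mu$.
\end{itemize}
By Poisson splitting, the nodes receive independent $\Poi(N\abs\mu)$ numbers of queries of the second kind, which is how the model is presented in \cite{DM}. The partition function and the enriched free energy are
\begin{equation}\label{e.FE}
Z=\int_{\Sigma_N}\prod_{(a,Y)\in\D_N^{t,\mu}}w_{a,Y}(\sigma)\ud P_N^*(\sigma)\quad\text{and}\quad\FN(t,\mu)=\frac1N\E\log Z.
\end{equation}

To write the equation, set
\begin{equation}
g(z)=(c+\Delta z)\big(\log(c+\Delta z)-1\big),\qquad G_\nu(x)=\int_{-1}^1g(xy)\ud\nu(y),
\end{equation}
and define a non-linearity on $\{G_\nu\mid\nu\in\M_+\}$ by $\mathsf C_\infty(G_\nu)=\frac12\int G_\nu\ud\nu$. The Hamilton-Jacobi equation is
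\begin{equation}\label{e.HJ}
\left\{
\begin{aligned}
\partial_tf(t,\mu)&=\mathsf C_\infty\big(D_\mu f(t,\mu)\big)&&\text{on }\Rpp\times\M_+,\\
f(0,\mu)&=\psi(\mu)&&\text{on }\M_+,
\end{aligned}
\right.
\end{equation}
where $D_\mu f$ is the density of the Gateaux derivative, and $\psi$ is the limit of $\FN(0,\cdot)$, computed in Lemma~\ref{l.initial}. The viscosity solution to \eqref{e.HJ} is constructed in \cite{DMHJ}, and we recall its definition in Section~\ref{s.HJ}. The following is Theorem~1.1 of \cite{DM}.

\begin{theorem}\label{t.main}
Let $f$ be the viscosity solution to \eqref{e.HJ}. For all $t\geq0$ and $\mu\in\M_+$,
\begin{equation}
\limsup_{N\to\infty}\FN(t,\mu)\leq f(t,\mu).
\end{equation}
\end{theorem}

The choice $(t,\mu)=(1,0)$ gives their bound on the mutual information.

\begin{corollary}\label{c.MI}
We have
\begin{equation}
\liminf_{N\to\infty}\frac1NI(\mathbf G_N;\sigma^*)\geq\frac12\E g(\sigma_1^*\sigma_2^*)-f(1,0).
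\end{equation}
\end{corollary}

The only earlier proof of Theorem~\ref{t.main} that we know of is the one in \cite{DM}. It follows the strategy of \cite{Mourrat}, and shows that the equation nearly holds at points where a test function touches the free energy from above. For this, the model is perturbed by Gaussian and exponential channels, and the Hessian in the perturbation parameters is bounded at the contact point. High moment estimates then make the gradient in these parameters concentrate. Finally, the concentration of the multi-overlaps is deduced from a finitary form of the theorem of Barbier and Panchenko \cite{BP}, through the Franz-de Sanctis identities and the Aldous-Hoover representation.

We avoid these steps by aiming only for an inequality. Since the non-linearity is non-decreasing, it is natural to replace the gradient by the forward differences $\nabla^h$ with step $h$. We prove that, at every point,
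\begin{equation}\label{e.informal}
\partial_t\FN\leq\HK\big(\nabla^h\FN\big)+\text{small error},
\end{equation}
where $\HK$ is the finite-dimensional approximation of $\mathsf C_\infty$. The proof uses the convexity of $g$ twice. First, revealing a few labels can only increase the time derivative, and it decorrelates the posterior. This bounds the time derivative by $\E\,\HK(G_\rho)$, where $\rho$ is the empirical measure of the posterior means. Second, $G_\rho(y)$ is the rate at which queries of the form $y\sigma_i$ initially change the free energy, and later queries change it at least as fast on average. So $G_\rho(y)$ is at most a difference quotient of free energies, which is nearly deterministic because the free energy concentrates.

The ingredients have been used before. The derivative formulas and the initial condition are those of \cite{DM}, and we include short proofs. The pinning lemma is due to Montanari \cite{Montanari} and to Raghavendra and Tan \cite{RT}, and was applied to the block model in \cite{CKPZ}. Our proof of it is the variance argument of Barak, Raghavendra and Steurer \cite{BRS}. The diminishing information of conditionally independent observations is classical. It is recorded for the present model at $t=0$ in \cite{KM}, and a convexity property of the free energy is used in \cite{DMcrit} to pass to the limit in its derivatives. Our second use of convexity is closest to the work of Reeves and Pfister \cite{RP} on compressed sensing, who combine the monotonicity of information increments with the concentration of the information density. The passage from \eqref{e.informal} to a viscosity subsolution is the usual argument for monotone schemes \cite{CL,BS}. Our contribution is the inequality \eqref{e.informal}, stated precisely in Lemma~\ref{l.key}. We do not address the converse bound conjectured in \cite{DM}.

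The paper is arranged as follows. Section~\ref{s.derivatives} computes the effect of one query, and from it the derivatives of the free energy. Section~\ref{s.HJ} states what we take from \cite{DMHJ}, namely the definition of $f$ and the comparison principle. Theorem~\ref{t.main} is proved in Section~\ref{s.bound}, and Corollary~\ref{c.MI} in Appendix~\ref{s.MI}. No result of \cite{DM} is used. The letter $C$ denotes a constant that depends only on $c$ and $\Delta$ and may change from line to line.

\section{The derivatives of the free energy}\label{s.derivatives}

In this section, we compute how the partition function changes when one more query is answered. It will be useful to allow some labels to be known exactly. Given a finite family of answered queries and a deterministic set $S\subset[N]$, let $\F_S$ be the $\sigma$-algebra generated by this family and by $\sigma_S^*=(\sigma_i^*)_{i\in S}$. Define the \emph{pinned} partition function
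\begin{equation}
Z^S=\int_{\Sigma_N}\1\{\sigma_S=\sigma_S^*\}\prod_{(a,Y)}w_{a,Y}(\sigma)\ud P_N^*(\sigma),
\end{equation}
and let $\langle\cdot\rangle_S$ be the average under the corresponding Gibbs measure. We drop $S$ from the notation when it is empty. By Bayes' formula, for every $\varphi:\Sigma_N\to\R$,
\begin{equation}\label{e.Bayes}
\langle\varphi(\sigma)\rangle_S=\E[\varphi(\sigma^*)\mid\F_S].
\end{equation}
The finite-$N$ version of $g$ is
\begin{equation}
g_N(z)=(c+\Delta z)\log(c+\Delta z)+(N-c-\Delta z)\log\Big(1-\frac{c+\Delta z}{N}\Big).
\end{equation}
On $[-1,1]$, both $g$ and $g_N$ are convex, they and their derivatives are bounded by $C$, and $\abs{g_N-g}\leq C/N$.

\begin{lemma}\label{l.one}
Let $Z^{S,+}$ be the pinned partition function after one more fixed query $a$ is answered. Then
\begin{equation}
\E\big[\log Z^{S,+}-\log Z^S\mid\F_S\big]=\frac1Ng_N\big(\langle a\rangle_S\big).
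\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the answer and $r=c+\Delta\langle a\rangle_S$. The ratio $Z^{S,+}/Z^S=\langle w_{a,Y}\rangle_S$ equals $r$ if $Y=1$, and $1-r/N$ if $Y=0$. By \eqref{e.answer} and \eqref{e.Bayes}, we have $\P\{Y=1\mid\F_S\}=r/N$.
\end{proof}

\begin{lemma}\label{l.derivatives}
The function $\FN$ is continuously differentiable in $t$, with
\begin{equation}\label{e.dt}
\partial_t\FN(t,\mu)=\frac{N-1}{2N}\cdot\frac1{N^2}\sum_{i,j\leq N}\E g_N\big(\langle\sigma_i\sigma_j\rangle\big).
\end{equation}
For all $t\geq0$ and $\mu,\mu'\in\M_+$, there is a probability measure $\nu$ on $[-1,1]$ such that
\begin{equation}\label{e.dmu}
\FN(t,\mu')-\FN(t,\mu)=\iint g_N(xy)\ud\nu(x)\ud(\mu'-\mu)(y).
\end{equation}
\end{lemma}

\begin{proof}
If a sequence $\varphi$ grows at most linearly and $\Pi\sim\Poi(\lambda)$, then $\E\varphi(\Pi)$ is smooth in $\lambda$, with derivative $\E[\varphi(\Pi+1)-\varphi(\Pi)]$. The same holds jointly for several independent Poisson variables. We apply this to $(t,\alpha,\beta)\mapsto\FN(t,\alpha\mu+\beta\mu')$, viewing the queries that come from $t$, $\alpha\mu$ and $\beta\mu'$ as three independent families. Lemma~\ref{l.one} gives \eqref{e.dt}. Along $\mu_s=(1-s)\mu+s\mu'$, it also gives
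\[
\frac{\mathrm d}{\mathrm ds}\FN(t,\mu_s)=\int_{-1}^1\frac1N\sum_{i\leq N}\E g_N\big(y\langle\sigma_i\rangle\big)\ud(\mu'-\mu)(y),
\]
where the Gibbs average is taken at $(t,\mu_s)$. Integrating over $s\in[0,1]$ yields \eqref{e.dmu}, with $\nu$ the law of $\langle\sigma_i\rangle$ for uniformly chosen $i$ and $s$.
\end{proof}

In particular, $\FN$ is Lipschitz continuous in $t$, and in $\mu$ for the total variation norm, uniformly in $N$. We next identify the initial condition.

\begin{lemma}\label{l.initial}
For every $\mu\in\M_+$, the sequence $\FN(0,\mu)$ converges to
\begin{equation}
\psi(\mu)=\E\log\int_{\Sigma_1}\exp\Big(-\int_{-1}^1(c+\Delta\sigma y)\ud\mu(y)\Big)\prod_{y\in\Lambda}(c+\Delta\sigma y)\ud P^*(\sigma),
\end{equation}
where, given $\sigma_1^*\sim P^*$, $\Lambda$ is a Poisson point process with intensity $(c+\Delta\sigma_1^*y)\ud\mu(y)$.
\end{lemma}

\begin{proof}
When $t=0$, the partition function is a product of $N$ identically distributed factors, one for each node. Condition on $\sigma_1^*$ and consider the queries $y\sigma_1$. By the coloring theorem \cite[Chapter~5]{Kingman}, the values of $y$ with answer $1$ and those with answer $0$ form Poisson point processes $\Lambda$ and $\Lambda'$, with intensities $(c+\Delta\sigma_1^*y)\ud\mu(y)$ and $(N-c-\Delta\sigma_1^*y)\ud\mu(y)$. So $\FN(0,\mu)$ is given by the formula for $\psi(\mu)$, with the exponent replaced by
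\[
W(\sigma)=\sum_{y\in\Lambda'}\log\Big(1-\frac{c+\Delta\sigma y}{N}\Big).
\]
By Campbell's formula, $W(\sigma)$ has conditional mean $-\int(c+\Delta\sigma y)\ud\mu(y)+O(\abs\mu/N)$ and conditional variance $O(\abs\mu/N)$. Therefore
\[
\big\lvert\FN(0,\mu)-\psi(\mu)\big\rvert\leq\sum_{\sigma=\pm1}\E\Big\lvert W(\sigma)+\int_{-1}^1(c+\Delta\sigma y)\ud\mu(y)\Big\rvert\longrightarrow0.\qedhere
\]
\end{proof}

\section{The Hamilton-Jacobi equation}\label{s.HJ}

In this section, we recall how the solution to \eqref{e.HJ} is defined in \cite{DMHJ}. For an integer $K\geq1$, let $\D_K=2^{-K}\mathbb Z\cap[-1,1)$. We identify $x\in\Rp^{\D_K}$ with the measure $\sum_{k\in\D_K}x_k\delta_k$. For $\mu\in\M_+$, let $\mu^{(K)}\in\Rp^{\D_K}$ be the measure obtained by moving the mass of each interval $[k,k+2^{-K})$ to the point $k$.\footnote{The last interval is understood to be closed, so that an atom at $1$ is not discarded.} No mass moves by more than $2^{-K}$, so \eqref{e.dmu} gives
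\begin{equation}\label{e.round}
\big\lvert\FN(t,\mu)-\FN(t,\mu^{(K)})\big\rvert\leq C\abs\mu2^{-K}.
\end{equation}

The equation \eqref{e.HJ} is approximated by the equations
\begin{equation}\label{e.HJK}
\partial_tu=\HK(\nabla u)\quad\text{on }\Rpp\times\Rpp^{\D_K},
\end{equation}
for suitable functions $\HK:\R^{\D_K}\to\R$. A continuous function $u$ on $\Rp\times\Rp^{\D_K}$ is a \emph{subsolution} to \eqref{e.HJK} if $\partial_t\phi\leq\HK(\nabla\phi)$ at every point of $\Rpp\times\Rpp^{\D_K}$ where $u-\phi$ has a local maximum, for every smooth $\phi$. Supersolutions are defined with local minima and the reverse inequality, and a viscosity solution is both. The following facts, for $K$ large enough, are taken from Proposition~2.3, Theorems~1.1, 1.2 and~1.4, and Corollary~A.12 of \cite{DMHJ}.

\begin{enumerate}[label=\textbf{P\arabic*}]
\item\label{P1} The function $\HK$ is non-decreasing in each coordinate, and it is Lipschitz continuous for the supremum norm, uniformly in $K$. Equivalently,
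\[
\HK(v)-\HK(v')\leq C\max_{k\in\D_K}(v_k-v_k')_+\quad\text{for all }v,v'\in\R^{\D_K}.
\]
\item\label{P2} If $\nu$ is a probability measure on $\D_K$, then $\HK(G_\nu)=\frac12\int G_\nu\ud\nu$. Here and below, a function on $[-1,1]$ is restricted to $\D_K$ when it appears as the argument of $\HK$.
\item\label{P3} The equation \eqref{e.HJK} has a unique Lipschitz viscosity solution $f_K$ with $f_K(0,\cdot)=\psi$. Every Lipschitz subsolution $u$ with $u(0,\cdot)=\psi$ satisfies $u\leq f_K$.
\item\label{P4} The limit $f(t,\mu)=\lim_{K\to\infty}f_K(t,\mu^{(K)})$ exists. By definition, it is the viscosity solution to \eqref{e.HJ}.
\end{enumerate}

\begin{remark}
Our normalization differs from that of \cite{DM,DMHJ} by an affine change of variables. In their notation,
\[
\HK(v)=\widetilde{\mathsf H}_{b,K,R}\Big(\frac{(v_k+b)_{k\in\D_K}}{\abs{\D_K}}\Big)-\frac b2,\qquad f_K(t,x)=\widetilde f_{b,R}^{(K)}\big(t,\abs{\D_K}x\big)-b\abs x-\frac{bt}2.
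\]
Here $b$ is such that $g+b>0$, and $R$ is large, in particular larger than $\max(g+b)$. The function $f$ does not depend on these constants, and we fix them in terms of $c$ and $\Delta$.
\end{remark}

\begin{remark}
The construction in \cite{DMHJ} makes three assumptions on $\psi$. It must be Lipschitz continuous in total variation, and Lipschitz continuous on probability measures for the Wasserstein distance. Moreover, its gradient on $\Rp^{\D_K}$ must lie almost everywhere within supremum distance $\abs{\D_K}^{-1/2}$ of the vectors $G_\nu$, with $\nu$ a probability measure on $\D_K$.

All three follow from Section~\ref{s.derivatives}. Letting $N\to\infty$ in \eqref{e.dmu} along a subsequence shows that $\psi(\mu')-\psi(\mu)=\int G_\nu\ud(\mu'-\mu)$ for some probability measure $\nu$ on $[-1,1]$. This gives the two Lipschitz bounds. By the separation theorem, it also places the gradient in the compact convex set of all vectors $G_\nu$ with $\nu$ a probability measure on $[-1,1]$. Since $\abs{G_\nu-G_{\nu^{(K)}}}\leq C2^{-K}$, the third assumption holds for large $K$.
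\end{remark}

\section{The free energy upper bound}\label{s.bound}

In this section, we prove Theorem~\ref{t.main}. For $h>0$ and a function $u$ of $(t,x)\in\Rp\times\Rp^{\D_K}$, let $\nabla^hu$ be the vector of forward differences
\begin{equation}
\nabla_k^hu(t,x)=\frac{u(t,x+h\delta_k)-u(t,x)}{h},\qquad k\in\D_K.
\end{equation}
The theorem rests on the following inequality.

\begin{lemma}\label{l.key}
There is a constant $C_0$, depending only on $c$ and $\Delta$, such that for all $h\in(0,1]$ and $(t,x)\in\Rp\times\Rp^{\D_K}$,
\begin{equation}\label{e.key}
\partial_t\FN(t,x)\leq\HK\big(\nabla^h\FN(t,x)\big)+\frac{C_0}{2^K}+\frac{C_02^K(1+t+\abs x)}{hN^{1/4}}.
\end{equation}
\end{lemma}

We first explain how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{t.main} assuming Lemma~\ref{l.key}]
Fix $t\geq0$, $\mu\in\M_+$ and a large $K$. The functions $\FN$ are uniformly Lipschitz on $\Rp\times\Rp^{\D_K}$ and vanish at the origin. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a Lipschitz function $u$, and we may choose it so that $u(t,\mu^{(K)})=\limsup_N\FN(t,\mu^{(K)})$. Lemma~\ref{l.initial} gives $u(0,\cdot)=\psi$.

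\step{1: subsolution property.}
Let $\phi$ be smooth, and suppose that $u-\phi$ has a local maximum at $(s,x)\in\Rpp\times\Rpp^{\D_K}$. Integrate \eqref{e.key} over the time interval $[s-\tau,s]$, and let $N\to\infty$ along the subsequence. For small $\tau>0$, we find that
\begin{align*}
\phi(s,x)-\phi(s-\tau,x)&\leq u(s,x)-u(s-\tau,x)\\
&\leq\int_{s-\tau}^s\HK\big(\nabla^hu(r,x)\big)\ud r+C_02^{-K}\tau.
\end{align*}
The integrand is continuous, so dividing by $\tau$ and letting $\tau\to0$ gives
\[
\partial_t\phi(s,x)\leq\HK\big(\nabla^hu(s,x)\big)+C_02^{-K}.
\]
For small $h$, the local maximum implies that $\nabla_k^hu(s,x)\leq\nabla_k^h\phi(s,x)$ for every $k$. By \ref{P1}, we may therefore replace $u$ by $\phi$ on the right side. Letting $h\to0$ yields $\partial_t\phi(s,x)\leq\HK(\nabla\phi(s,x))+C_02^{-K}$. This means that $(s,x)\mapsto u(s,x)-C_02^{-K}s$ is a subsolution to \eqref{e.HJK}.

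\step{2: comparison.}
By \ref{P3} and \eqref{e.round},
\[
\limsup_{N\to\infty}\FN(t,\mu)\leq f_K\big(t,\mu^{(K)}\big)+C(t+\abs\mu)2^{-K}.
\]
The right side tends to $f(t,\mu)$ as $K\to\infty$, by \ref{P4}.
\end{proof}

It remains to prove Lemma~\ref{l.key}. We need two facts about the pinned model built on the data $\D_N^{t,\mu}$. The first is that pinning a few labels decorrelates the others.

\begin{lemma}[Pinning]\label{l.pin}
For all $t\geq0$ and $\mu\in\M_+$, there is a deterministic set $S\subset[N]$ with $\abs S\leq\sqrt N$ and
\begin{equation}
\frac1{N^2}\sum_{i,j\leq N}\E\big(\langle\sigma_i\sigma_j\rangle_S-\langle\sigma_i\rangle_S\langle\sigma_j\rangle_S\big)^2\leq\frac1{\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V(S)=N^{-1}\sum_{i\leq N}\E\big[\langle\sigma_i\rangle_S^2\big]\in[0,1]$, and choose $S$ to maximize $V(S)-\abs S/\sqrt N$. Comparing with the empty set shows that $\abs S\leq\sqrt N$. Now fix $j$, and let $S'=S\cup\{j\}$. Since $\sigma_j^*$ is $\F_{S'}$-measurable, \eqref{e.Bayes} gives
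\[
\langle\sigma_i\sigma_j\rangle_S-\langle\sigma_i\rangle_S\langle\sigma_j\rangle_S=\E\big[\big(\langle\sigma_i\rangle_{S'}-\langle\sigma_i\rangle_S\big)\sigma_j^*\mid\F_S\big].
\]
By Jensen's inequality and the orthogonality of martingale increments, the second moment of this quantity is at most $\E\big[\langle\sigma_i\rangle_{S'}^2\big]-\E\big[\langle\sigma_i\rangle_S^2\big]$. The average of this bound over $i$ is $V(S')-V(S)$, which is at most $1/\sqrt N$ by the choice of $S$. We conclude by averaging over $j$.
\end{proof}

The second fact is that the pinned free energy concentrates around $\FN$.

\begin{lemma}[Concentration]\label{l.conc}
For all $t\geq0$ and $\mu\in\M_+$, and every deterministic $S\subset[N]$ with $\abs S\leq\sqrt N$,
\begin{equation}
\E\Big\lvert\frac1N\log Z^S-\FN(t,\mu)\Big\rvert\leq\frac{C(1+t+\abs\mu)}{\sqrt N}.
\end{equation}
\end{lemma}

\begin{proof}
The ratio $Z^S/Z$ is the posterior probability of the true value of $\sigma_S^*$. So $\log Z-\log Z^S$ is non-negative, and its expectation is the conditional entropy of $\sigma_S^*$ given the data, which is at most $\abs S\log2$. It is therefore enough to show that $\Var(\log Z)\leq CN(1+t+\abs\mu)^2$.

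Attach to each query $a$ an independent uniform variable $U\in[0,1]$, and realize its answer as $Y=\1\{NU\leq c+\Delta a(\sigma^*)\}$. Let $B_i$ consist of $\sigma_i^*$ and of the queries whose largest index is $i$, with their uniform variables. By Poisson splitting, $B_1,\ldots,B_N$ are independent, and they determine $Z$. Let $Z_{(i)}$ be the partition function with all queries involving the index $i$ removed. It does not depend on $B_i$, so the Efron-Stein inequality \cite[Theorem~3.1]{BLM} gives
\[
\Var(\log Z)\leq\sum_{i\leq N}\E\big(\log Z-\log Z_{(i)}\big)^2.
\]
Let $Q_i$ be the number of queries involving $i$, and let $A_i$ be the number of these with $NU\leq2c$. Since $\abs{\log w_{a,Y}}\leq C(Y+1/N)$ uniformly on $\Sigma_N$, we have
\[
\abs{\log Z-\log Z_{(i)}}\leq C(A_i+Q_i/N).
\]
The variables $Q_i$ and $A_i$ are Poisson, with means at most $N(t+\abs\mu)$ and $2c(t+\abs\mu)$. Each term of the sum is thus at most $C(1+t+\abs\mu)^2$.
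\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.key}]
We work with the data $\D_N^{t,x}$. Let $S$ be given by Lemma~\ref{l.pin}, and define
\[
m_i=\langle\sigma_i\rangle_S\quad\text{and}\quad\rho=\frac1N\sum_{i\leq N}\delta_{m_i}.
\]
The random probability measure $\rho$ is $\F_S$-measurable. We bound the time derivative in terms of $G_\rho$, and then bound $G_\rho$ by the forward differences.

\step{1: the time derivative.}
By \eqref{e.Bayes}, $\langle\sigma_i\sigma_j\rangle$ is the conditional expectation of $\langle\sigma_i\sigma_j\rangle_S$ given the data. Using \eqref{e.dt} and Jensen's inequality, and then Lemma~\ref{l.pin} and the Lipschitz continuity of $g$, we obtain
\begin{align*}
\partial_t\FN(t,x)&\leq\frac1{2N^2}\sum_{i,j\leq N}\E g\big(\langle\sigma_i\sigma_j\rangle_S\big)+\frac CN\\
&\leq\frac1{2N^2}\sum_{i,j\leq N}\E g(m_im_j)+\frac C{N^{1/4}}=\frac12\E\int_{-1}^1G_\rho\ud\rho+\frac C{N^{1/4}}.
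\end{align*}
Replacing $\rho$ by $\rho^{(K)}$ changes both $\int G_\rho\ud\rho$ and the function $G_\rho$ by at most $C2^{-K}$. It follows from \ref{P2} and \ref{P1} that
\begin{equation}\label{e.step1}
\partial_t\FN(t,x)\leq\E\,\HK(G_\rho)+C2^{-K}+CN^{-1/4}.
\end{equation}

\step{2: the forward differences.}
Fix $k\in\D_K$. Add to the data, one at a time, the queries $k\sigma_{i_1},k\sigma_{i_2},\ldots$ and their answers, where the indices are independent and uniform in $[N]$. Let $Z_\ell^S$ and $\F_{S,\ell}$ be the pinned partition function and $\sigma$-algebra after $\ell$ additions, so that $Z_0^S=Z^S$ and $\F_{S,0}=\F_S$. By Lemma~\ref{l.one} and \eqref{e.Bayes},
\[
\E\big[\log Z_{\ell+1}^S-\log Z_\ell^S\mid\F_{S,\ell}\big]=\frac1{N^2}\sum_{i\leq N}g_N\big(k\,\E[\sigma_i^*\mid\F_{S,\ell}]\big).
\]
We take the conditional expectation given $\F_S$. Since $g_N$ is convex, this gives, for every $\ell\geq0$,
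\[
\E\big[\log Z_{\ell+1}^S-\log Z_\ell^S\mid\F_S\big]\geq\frac1{N^2}\sum_{i\leq N}g_N(km_i)\geq\frac1N\Big(G_\rho(k)-\frac CN\Big).
\]
Let $\Pi\sim\Poi(hN^2)$ be independent of everything else. Summing over $0\leq\ell<\Pi$ yields
\begin{equation}\label{e.secant}
G_\rho(k)\leq\frac1h\,\E\Big[\frac1N\log Z_\Pi^S-\frac1N\log Z^S\,\Big\vert\,\F_S\Big]+\frac CN.
\end{equation}
Now $Z_\Pi^S$ is distributed as the pinned partition function for the data $\D_N^{t,x+h\delta_k}$. We may therefore apply Lemma~\ref{l.conc}, with the same set $S$, at both $(t,x+h\delta_k)$ and $(t,x)$. Together with \eqref{e.secant}, this shows that
\begin{equation}\label{e.step2}
\E\big(G_\rho(k)-\nabla_k^h\FN(t,x)\big)_+\leq\frac{C(1+t+\abs x)}{h\sqrt N}.
\end{equation}

\step{3: monotonicity.}
By \ref{P1},
\[
\HK(G_\rho)\leq\HK\big(\nabla^h\FN(t,x)\big)+C\sum_{k\in\D_K}\big(G_\rho(k)-\nabla_k^h\FN(t,x)\big)_+.
\]
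We take expectations and bound each of the $2^{K+1}$ terms in the sum by \eqref{e.step2}. Inserting the result into \eqref{e.step1} gives \eqref{e.key}.
\end{proof}

\appendix

\section{From the free energy to the mutual information}\label{s.MI}

In this appendix we deduce Corollary~\ref{c.MI} from Theorem~\ref{t.main}. The point is that the graph is at least as informative as its Poisson version $\D_N^{1,0}$.

\begin{proof}[Proof of Corollary~\ref{c.MI}]
By Bayes' formula, $I(\D_N^{1,0};\sigma^*)$ is the expectation of $\sum_{(a,Y)}\log w_{a,Y}(\sigma^*)-\log Z$. There are $\binom N2$ queries on average, and each contributes $N^{-1}\E g_N(a(\sigma^*))$ to the sum. Hence
\[
\frac1NI(\D_N^{1,0};\sigma^*)=\frac12\E g(\sigma_1^*\sigma_2^*)-\FN(1,0)+O(N^{-1}).
\]
By Theorem~\ref{t.main}, it suffices to show that $I(\D_N^{1,0};\sigma^*)\leq I(\mathbf G_N;\sigma^*)$.

Let $n=(n_e)$ be a family of non-negative integers indexed by the unordered pairs $e=\{i,j\}$ with $i\neq j$. Let $\Phi(n)$ be the mutual information between $\sigma^*$ and a data set with $n_e$ answers to the query $\sigma_i\sigma_j$ for each $e$. Then $I(\mathbf G_N;\sigma^*)=\Phi(1,\ldots,1)$. Queries with $i=j$ carry no information, so $I(\D_N^{1,0};\sigma^*)=\E\Phi(n)$ when the $n_e$ are independent $\Poi(1-1/N)$ variables.

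Fix all coordinates but $n_e$, and call the resulting function $\varphi(n_e)$. Writing $\Ent$ for the Shannon entropy and $Y$ for a new answer about $e$, we have
\[
\varphi(n_e+1)-\varphi(n_e)=\Ent(Y\mid\text{previous answers})-\Ent(Y\mid\sigma^*).
\]
This is non-negative, and it is non-increasing in $n_e$ because conditioning reduces entropy. So $\varphi(n_e)\leq\varphi(1)+(\varphi(1)-\varphi(0))(n_e-1)$, and since $\E n_e\leq1$ we get $\E\varphi(n_e)\leq\varphi(1)$. Replacing the variables $n_e$ by $1$ one at a time gives $\E\Phi(n)\leq\Phi(1,\ldots,1)$.
\end{proof}

\end{document}
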